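\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}

\title[Truncated logarithmic derivatives of zeta functions]
{On truncated logarithmic derivatives of zeta functions of global fields:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Lebacque--Zykin formula, which approximates the
logarithmic derivative of the zeta function of a global field by a finite sum
over places. For number fields (under GRH) the proof rests on one identity
relating the truncation errors at $s$ and at $s+1$, and it gives a smaller
error term.
\end{abstract}
\maketitle

\section{Introduction}

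The purpose of this note is to give a simple proof of the main result of
Lebacque and Zykin \cite[Theorems 1 and 2]{LZ}. That result bounds, uniformly
in the field, the error made in truncating the series for the logarithmic
derivative of a zeta function to the right of the critical line. It is a
quantitative counterpart of the Brauer--Siegel type theorems of \cite{TV} and
\cite{Zyk}. For number fields our argument also removes all the powers of
$\log N$ from the error term.

All implied constants are absolute and effective. The letter $K$ stands either
for a number field (NF) or for the function field (FF) of a smooth projective
absolutely irreducible curve of genus $g$ over $\bbF_r$. A number field has
degree $n=r_1+2r_2$ and discriminant $D$, and we put $g=\log\sqrt{|D|}$.
Logarithms are natural for number fields and to the base $r$ for function
fields. Writing $\Phi_q$ for the number of finite places of norm $q$, we set,
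for $\Re s>1$,
$$\zeta_K(s)=\prod_q(1-q^{-s})^{-\Phi_q},\qquad
Z_K(s)=-\sum_q\frac{\Phi_q\log q}{q^s-1}.$$
Thus $Z_K$ equals $\zeta_K'/\zeta_K$, divided by $\ln r$ in the function field
case, and it continues meromorphically to the plane. For function fields
Weil's theorem says that
\begin{equation}\label{weil}
\zeta_K(s)=\frac{\prod_{j=1}^{2g}(1-\pi_jt)}{(1-t)(1-rt)},
\qquad t=r^{-s},\quad |\pi_j|=\sqrt r .
\end{equation}
For number fields we assume, as \cite{LZ} does, the Generalized Riemann
Hypothesis (GRH): every non-trivial zero of $\zeta_K$ has real part $\frac12$.

We prove the following two statements. In both, the poles of the last two
terms on the left cancel, and at these points the left hand side is defined by
continuity.

\begin{theorem}[FF]\label{ff}
Let $K$ be a function field, $N\geq1$ an integer and $\epsilon$ a complex
number with $\epsilon_0=\Re\epsilon>0$. Then
$$\sum_{f=1}^N\frac{f\Phi_{r^f}}{r^{(\frac12+\epsilon)f}-1}
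+Z_K\Big(\frac12+\epsilon\Big)+\frac1{r^{-\frac12+\epsilon}-1}
\ll\frac{g}{\epsilon_0r^{\epsilon_0N}}+r^{\frac N2}.$$
\end{theorem}

\begin{theorem}[NF, GRH]\label{nf}
Let $K$ be a number field, $N\geq2$ an integer and $\epsilon$ a complex number
with $\epsilon_0=\Re\epsilon>0$. Then
\begin{multline*}
\sum_{q\leq N}\frac{\Phi_q\log q}{q^{\frac12+\epsilon}-1}
+Z_K\Big(\frac12+\epsilon\Big)+\frac1{\epsilon-\frac12}\\
\ll\Big(1+\frac1{\epsilon_0}\Big)
\frac{g+n\log(|\epsilon|+2)}{N^{\epsilon_0}}+\sqrt N .
\end{multline*}
\end{theorem}

Theorem \ref{ff} is \cite[Theorem 1]{LZ}. In \cite[Theorem 2]{LZ} the
expression of theorem \ref{nf} is bounded, for $N\geq10$, by a constant times
$$\frac{|\epsilon|^4+|\epsilon|}{\epsilon_0^2}\,(g+n\log N)\,
\frac{\log^2N}{N^{\epsilon_0}}+\sqrt N .$$
Our estimate implies this one in the whole range of the parameters, because
$$\Big(1+\frac1{\epsilon_0}\Big)\log(|\epsilon|+2)
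\ll\frac{1+|\epsilon|^3}{\epsilon_0}
\leq\frac{|\epsilon|^4+|\epsilon|}{\epsilon_0^2}.$$

Theorem \ref{ff} is proved in section \ref{secff} by bounding the coefficients
of a single power series. The real difficulty lies with number fields. There
\cite{LZ} makes three applications of Weil's explicit formula, and also uses
Stark's formula, the effective prime ideal theorem and the zero counting
estimates of \cite{LO}, and distributions to handle a conditionally convergent
sum over the zeroes. Of these tools, section \ref{secnf} keeps only Stark's
formula, that is, the Hadamard factorization of $\zeta_K$. No contour is moved
and no zeroes are counted. We compare the truncation error at $s$ with the one
at $s+1$. The two are linked by an absolutely convergent sum over the zeroes.
The error at $s+1$ is the tail of a convergent Dirichlet series with
coefficients of one sign, and the same comparison, made at $s=\frac32$, bounds
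this tail.

Let us indicate where the ideas come from. Absolutely convergent explicit
formulae for $\zeta'/\zeta$ go back to Selberg \cite[Lemma 2]{Sel}. Our lemma
\ref{shift} is a variant of the lemma of Montgomery \cite{Mon}, who subtracts
Landau's explicit formulae at two points; see \cite[Section 2]{LRTW} for
Dedekind zeta functions. Majorizing a sum over zeroes by
$\sum_\rho\Re\frac1{z-\rho}$ is a standard device, used for instance in
\cite{Bach} and \cite{GM1}. The closest later results known to us are the
smoothed and unsmoothed prime ideal theorems of Greni\'e and Molteni
\cite{GM1}, \cite{GM2}. They are combined in \cite{GGLM} to study the residue
at $s=1$, and there too a logarithm is saved by accepting an error of the size
of the main term. One could assemble a proof of \cite[Theorem 2]{LZ} from
those two theorems by summing by parts twice, but the analytic work would then
be contained in their proofs. What we add is the observation that the
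comparison of $s$ with $s+1$ handles the sharp cutoff by itself, so that no
prime ideal theorem is needed.

We turn to families. A sequence $\{K_i\}$ of number fields, or of function
fields over a fixed $\bbF_r$, with $g_i\to\infty$ is asymptotically exact
\cite{TV} if all the limits $\phi_q=\lim\Phi_q(K_i)/g_i$ exist, together with
those of $r_1/g_i$ and $r_2/g_i$ for number fields. Put
$Z_{\{K_i\}}(s)=-\sum_q\frac{\phi_q\log q}{q^s-1}$. In section \ref{seccor} we
recover \cite[Corollary 1]{LZ} in the following form.

\begin{corollary}\label{cor}
Let $\{K_i\}$ be asymptotically exact, $N\geq2$ an integer, and
$s=\frac12+\epsilon$ with $\epsilon_0=\Re\epsilon>0$. Then the series
$Z_{\{K_i\}}(s)$ converges, its sum is $\lim Z_{K_i}(s)/g_i$ unless $s$ is a
pole of the $Z_{K_i}$, and
\begin{enumerate}
\item for function fields,
$$\sum_{f=1}^N\frac{f\phi_{r^f}}{r^{fs}-1}+Z_{\{K_i\}}(s)
\ll\frac1{\epsilon_0r^{\epsilon_0N}};$$
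\item for number fields, under GRH,
$$\sum_{q\leq N}\frac{\phi_q\log q}{q^s-1}+Z_{\{K_i\}}(s)
\ll\Big(1+\frac1{\epsilon_0}\Big)\frac{\log(|\epsilon|+2)}{N^{\epsilon_0}}.$$
\end{enumerate}
\end{corollary}

\section{Proof of theorem \ref{ff}}\label{secff}

Put $s=\frac12+\epsilon$, $t=r^{-s}$ and $A_m=\sum_{f\mid m}f\Phi_{r^f}$. For
$\Re s>1$ we have $Z_K(s)=-\sum_{m\geq1}A_mt^m$. Comparison with \eqref{weil}
gives $A_m=r^m+1-\sum_j\pi_j^m$, so that
$$|A_m-r^m|\leq1+2gr^{m/2}.$$
Still for $\Re s>1$, the left hand side of the theorem expands as
$$\sum_{m\geq1}c_mt^m,\qquad
c_m=\sum_{f\mid m,\ f\leq N}f\Phi_{r^f}-A_m+r^m .$$
If $m\leq N$, then $c_m=r^m$. If $m>N$, then, as $f\Phi_{r^f}\leq A_f$,
$$|c_m|\leq\sum_{f\leq N}A_f+|A_m-r^m|\ll r^N+gr^{m/2}.$$
Hence the series converges for $|t|<r^{-1/2}$, and by analytic continuation it
represents the left hand side whenever $\epsilon_0>0$. Since
$|t|=r^{-\frac12-\epsilon_0}$, its sum is
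$$\ll\sum_{m\leq N}r^{m/2}+r^N\sum_{m>N}r^{-m/2}+g\sum_{m>N}r^{-\epsilon_0m}
\ll r^{N/2}+\frac{g}{(r^{\epsilon_0}-1)\,r^{\epsilon_0N}}.$$
It remains to note that $r^{\epsilon_0}-1\geq\epsilon_0\ln2$. \qed

\section{Proof of theorem \ref{nf}}\label{secnf}

Throughout this section
$$s=\frac12+\epsilon,\qquad L=g+n\log(|\epsilon|+2).$$
By continuity we may suppose that $s\neq1$. Let
$\Lambda_K(m)=\sum_{q^k=m}\Phi_q\log q$, so that
$Z_K(z)=-\sum_m\Lambda_K(m)m^{-z}$ for $\Re z>1$. The residue degrees above a
rational prime add up to at most $n$. Therefore
$0\leq\Lambda_K(m)\leq n\log m$, and $Z_K(z)\ll n$ for $\Re z\geq\frac32$.

Let $\rho$ run over the non-trivial zeroes of $\zeta_K$, with multiplicity,
and let $\psi=\Gamma'/\Gamma$. We use the Hadamard factorization of $\zeta_K$
in Stark's form \cite[(9)]{Sta}: the series $\sum_\rho|\rho|^{-2}$ converges
and, with $\rho$ and $\bar\rho$ grouped together,
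\begin{multline*}
Z_K(z)=\sum_\rho\frac1{z-\rho}-\frac1{z-1}-\frac1z
-\frac{r_1}2\psi\Big(\frac z2\Big)-r_2\psi(z)\\
-g+\frac n2\log\pi+r_2\log2 .
\end{multline*}
We need two consequences. First, $\psi(w)\ll\log(|w|+2)$ for
$\Re w\geq\frac12$ by Stirling's formula, so for $\Re z>1$
\begin{equation}\label{pos}
0\leq\sum_\rho\Re\frac1{z-\rho}
=\Re\Big(Z_K(z)+\frac1{z-1}\Big)+g+O\big(n\log(|z|+2)\big).
\end{equation}
Second, the expansion
$\psi(w)=-\gamma+\sum_{k\geq0}\big(\frac1{k+1}-\frac1{k+w}\big)$ gives the
absolutely convergent series
\begin{equation}\label{partial}
\frac{Z_K(s)-Z_K(z)}{z-s}=\sum_\omega\frac{\nu_\omega}{(s-\omega)(z-\omega)}.
\end{equation}
Here $\omega$ runs over all the distinct zeroes and poles of $\zeta_K$, and
$\nu_\omega$ is the order of $\zeta_K$ at $\omega$. Apart from the non-trivial
zeroes, the terms come from $\omega=1$, where $\nu_\omega=-1$, and from
$\omega=0,-1,-2,\dots$, where $0\leq\nu_\omega\leq n$.

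\subsection{Passing from $s$ to $s+1$}

For real $x\geq1$ define the truncation error
$$R(x,s)=Z_K(s)+\sum_{m\leq x}\frac{\Lambda_K(m)}{m^s}.$$

\begin{lemma}\label{shift}
For $x\geq1$, $\Re s>\frac12$ and $s\neq1$,
$$x^sR(x,s)-x^{s+1}R(x,s+1)
=\sum_\omega\frac{\nu_\omega\,x^\omega}{(s-\omega)(s+1-\omega)}.$$
\end{lemma}

\begin{proof}
Both sides are continuous in $x$. On the left, the two terms have the same
jump $\Lambda_K(m)$ at $x=m$. On the right, $|x^\omega|\leq x$, so the series
converges locally uniformly. By the uniqueness theorem for the Mellin
transform, it suffices to show that the two sides have the same integral
against $x^{-z-1}dx$ over $[1,\infty)$ whenever $\Re z>\Re s+1$. For such $z$
all the sums and integrals below converge absolutely.

Integrating term by term and using \eqref{partial}, we find
$$\int_1^\infty x^sR(x,s)\,\frac{dx}{x^{z+1}}
=\frac{Z_K(s)+\sum_m\Lambda_K(m)m^{-z}}{z-s}
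=\sum_\omega\frac{\nu_\omega}{(s-\omega)(z-\omega)}.$$
Subtracting the same formula with $s+1$ in place of $s$, we see that the
transform of the left hand side is
$$\sum_\omega\frac{\nu_\omega}{(s-\omega)(s+1-\omega)}\cdot\frac1{z-\omega}.$$
As $\int_1^\infty x^{\omega-z-1}dx=\frac1{z-\omega}$, this is also the
transform of the right hand side.
\end{proof}

\subsection{The sum over the zeroes}

Let $u=s-\rho$. By GRH, $\Re u=\epsilon_0$. Since $|\arg(u+1)|\leq|\arg u|$,
we have $\frac{\epsilon_0}{|u|}\leq\frac{\Re(u+1)}{|u+1|}$, that is,
$$\frac1{|u|\,|u+1|}\leq\frac1{\epsilon_0}\Re\frac1{u+1}.$$
We sum over $\rho$ and apply \eqref{pos} at $z=s+1$, where $Z_K(z)\ll n$:
$$\sum_\rho\frac1{|s-\rho|\,|s+1-\rho|}\ll\frac L{\epsilon_0}.$$
The corresponding sum over the trivial zeroes is at most
$$\sum_{k\geq0}\frac{n}{(\epsilon_0+k)(\epsilon_0+k+1)}=\frac n{\epsilon_0}.$$
Every zero $\omega$ satisfies $|x^{\omega-s}|\leq x^{-\epsilon_0}$. Dividing
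the identity of lemma \ref{shift} by $x^s$ and keeping the term $\omega=1$
apart, we obtain, for all $x\geq1$,
\begin{equation}\label{key}
R(x,s)=xR(x,s+1)-\frac{x^{1-s}}{s(s-1)}
+O\Big(\frac L{\epsilon_0x^{\epsilon_0}}\Big).
\end{equation}

\subsection{The sums over the primes}

For $\Re z>1$ we have $R(x,z)=-\sum_{m>x}\Lambda_K(m)m^{-z}$. Thus the case
$s=\frac32$ of \eqref{key} reads
$$\sum_{m>x}\frac{\Lambda_K(m)}{m^{3/2}}\Big(1-\frac xm\Big)
=\frac4{3\sqrt x}+O\Big(\frac{g+n}x\Big).$$
Take $x=N/2$. All the terms are non-negative, and $1-x/m\geq\frac12$ for
$m>N$. Returning to a general $s$, we deduce that
\begin{equation}\label{tail}
|NR(N,s+1)|\leq N^{1-\epsilon_0}\sum_{m>N}\frac{\Lambda_K(m)}{m^{3/2}}
\ll\frac{\sqrt N+g+n}{N^{\epsilon_0}}.
\end{equation}

The sum in the theorem differs from the one in $R(N,s)$ by
$$\Delta=\sum_{q\leq N}\frac{\Phi_q\log q}{q^s-1}
-\sum_{m\leq N}\frac{\Lambda_K(m)}{m^s}
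=\sum_{q\leq N}\Phi_q\log q\sum_{k:\ q^k>N}q^{-ks}.$$
In the inner sum $k\geq2$ and $|q^{-ks}|\leq N^{-\epsilon_0}q^{-k/2}$. Put
$\delta=1/\log N$. For $q\leq N$ we have
$\sum_{k\geq2}q^{-k/2}\leq4/q\leq4e\,q^{-1-\delta}$. Hence, by \eqref{pos} at
$z=1+\delta$,
\begin{equation}\label{powers}
|\Delta|\leq\frac{4e}{N^{\epsilon_0}}\big(-Z_K(1+\delta)\big)
\ll\frac{\log N+g+n}{N^{\epsilon_0}}.
\end{equation}

\subsection{The pole and the conclusion}

By \eqref{key} with $x=N$, the left hand side of the theorem is
$$\Delta+R(N,s)+\frac1{s-1}
=\Delta+NR(N,s+1)+P+O\Big(\frac L{\epsilon_0N^{\epsilon_0}}\Big),$$
where
$$P=\frac1{s-1}-\frac{N^{1-s}}{s(s-1)}
=\int_1^N\frac{dx}{x^s}+\frac{N^{1-s}}s .$$
Since $\Re s>\frac12$, we have $|P|\leq4\sqrt N$. By \eqref{tail} and
\eqref{powers}, $\Delta+NR(N,s+1)\ll\sqrt N+LN^{-\epsilon_0}$. This proves the
theorem. \qed

\begin{remark}
Landau's formula for $R(x,s)$ alone involves the conditionally convergent
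series $\sum_\rho x^{\rho-s}/(s-\rho)$, and a series of this kind is the
hardest term in \cite{LZ}. Subtracting $xR(x,s+1)$ replaces the sharp cutoff
by the continuous weight $\min(1,x/m)$, and the series over the zeroes becomes
absolutely convergent. By \eqref{tail}, the cost of this replacement is within
the error that the theorem allows.
\end{remark}

\section{Proof of the corollary}\label{seccor}

The two cases can be treated together. Let $S_N$ be the finite sum in the
corollary and $E_N$ the claimed bound, so that $E_N\to0$ as $N\to\infty$. Let
$Z_i^*$ be the value at $s$ of $Z_{K_i}$ plus the polar term appearing in
theorem \ref{ff} or \ref{nf}. Divide that theorem by $g_i$ and let
$i\to\infty$ with $N$ fixed. Using Minkowski's bound $n\ll g$ for number
fields other than $\bbQ$, we get
$$\limsup_{i\to\infty}\Big|S_N+\frac{Z_i^*}{g_i}\Big|\ll E_N .$$
It follows that $S_N-S_M\ll E_N+E_M$ for all $M\geq2$. So the sequence $S_M$
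converges, and its limit is $-Z_{\{K_i\}}(s)$ by definition. Letting
$M\to\infty$ gives $S_N+Z_{\{K_i\}}(s)\ll E_N$. Letting $N\to\infty$ in the
displayed estimate then gives $Z_i^*/g_i\to Z_{\{K_i\}}(s)$. Away from its
poles, the polar term does not depend on $i$ and disappears in this limit.
\qed

\begin{remark}
The paper \cite{LZ} also states a power saving at $\epsilon=0$ for families
(its Theorem 3, on which its Corollary 2 depends). That statement is separate
from the formula proved here, and we make no claim about it. The argument given
for it infers that a Dirichlet series with non-negative coefficients which
converges for $\Re s\geq\frac12$ converges in a larger half-plane. This step
needs further justification, as the series
$\sum_{m\geq2}m^{-s-1/2}(\ln m)^{-2}$ shows.
\end{remark}

\end{document}
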